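\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\rH}{\mathrm H}
\newcommand{\rL}{\mathrm L}
\newcommand{\tH}{\widetilde{\mathrm H}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\id}{\mathrm{id}}

\title[Skew equivalence and minimal rank]{Skew equivalence of K3 surfaces and Mukai vectors of minimal rank}
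\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without wall-crossing, of the Hassett--Tschinkel
criterion for skew equivalence of K3 surfaces with involution.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

The derived category of a complex projective K3 surface $X$ is determined
by its Mukai lattice $\tH(X,\bZ)$, with its Hodge structure
\cite{Mukai,Orlov}. An involution $i$ of $X$ acts on this category in two
ways: covariantly by $E\mapsto i^*E$, and contravariantly by
$E\mapsto i^*E^{\vee}$. Equivalences respecting the second action were
introduced by Hassett and Tschinkel, who call them {\em skew}. Their main
theorem \cite[Thm.~7.5]{HT} says that the existence of a skew equivalence can
be read off from Mukai lattices. We give a simpler proof, showing that
\begin{itemize}
\item two K3 surfaces with involution, symplectic or not, are skew equivalent
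if and only if some Hodge isometry of their Mukai lattices intertwines the
contravariant actions (Theorem~\ref{theo:main});
\item it makes no difference whether this isometry is required to preserve
orientations.
\end{itemize}
Beyond elementary properties of stable sheaves, we use only the Torelli
theorem and Mukai's results on Fourier--Mukai transforms and two-dimensional
moduli spaces. These are already needed when there is no involution.

The argument in \cite{HT}, the only earlier one known to us, builds on
Huybrechts' description of Fourier--Mukai partners as moduli spaces of
$\mu$-stable bundles \cite[Prop.~4.1]{HuyJAG}. The first Chern class is made
primitive, in three cases according to the rank of the anti-invariant Picard
lattice, and a polarization $H$ is chosen off all walls. Since $H$ need not be
invariant, the moduli spaces for $H$ and $i^*H$ are compared through the
wall-crossing theory of \cite{Bridgeland,BM}. The resulting involution of the
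moduli space is then computed on cohomology.

We take $H$ invariant, even though it may lie on walls, and choose the isometry
so that the image $v$ of the point class has {\em minimal rank}. Semistable
sheaves of class $v$ are then automatically $\mu_H$-stable vector bundles.
Indeed, a failure would produce a self-dual $(-2)$-class $w$ with
$\langle v,w\rangle\le 0$. If the pairing is negative, reflection in $w$
lowers the rank. If it is zero, $w$ gives an anti-invariant $(-2)$-class in the
Picard group of the other surface, and there are none. Thus
$E\mapsto i^*E^{\vee}$ acts on a single fine moduli space. This removes the
wall-crossing, the reduction to primitive Chern classes, and the explicit
computation of the action on cohomology. The orientation theorem of \cite{HMS}
is not needed either.

Several ingredients come from earlier work. Passing from an isometry to a
moduli space and concluding by Torelli is the method of Mukai and Orlov.
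Letting $E\mapsto i^*E^{\vee}$ act on the moduli space, and detecting the
remaining line bundle in cohomology, are ideas from \cite{HT}.
Inequality~\eqref{eq:index} below, and the role of $(-2)$-classes with
$\langle v,w\rangle\le 0$, appear in work of Onishi and Yoshioka
\cite[\S 1]{OY}. Minimal classes in orbits of spherical reflections are used
by Bayer and Macr\`i \cite[\S 6]{BM}. Our contribution is
Proposition~\ref{prop:minimal}, which combines these with the involutions on
both surfaces.

The proof occupies Sections~\ref{sect:lattice}--\ref{sect:skew}. In
Section~\ref{sect:post}, which is independent of these, we minimize the rank
for the covariant action and recover the other principal result of \cite{HT}:
\begin{itemize}
\item anti-symplectic involutions that are equivariantly derived equivalent
are isomorphic (Proposition~\ref{prop:covariant}).
\end{itemize}
There, division with remainder replaces Nikulin's theory of $2$-elementary
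lattices.

\section{Generalities on Mukai lattices and involutions}
\label{sect:gen}

All K3 surfaces are complex and projective. An involution is an automorphism
$i$ with $i^2=\id$.

\subsection*{Classical results}
The Mukai lattice $\tH(X,\bZ)=\rH^0\oplus\rH^2\oplus\rH^4$ carries the even
pairing
$$
\langle (r,\ell,s),(r',\ell',s')\rangle=\ell\cdot\ell'-rs'-r's
$$
and the weight-two Hodge structure with $\tH^{2,0}=\rH^{2,0}(X)$. We call $r$
the {\em rank} of $(r,\ell,s)$, and say that the class is {\em algebraic} if
$\ell\in\Pic(X)$. The orthogonal complement of the algebraic classes is the
transcendental lattice $T(X)$. On every K3 surface we write
$$
e=(1,0,0),\qquad p=(0,0,1),\qquad \exp(\ell)=(1,\ell,\ell^2/2),
$$
so the rank of $x$ is $-\langle x,p\rangle$. The Mukai vector of a complex $E$
is $v(E)=\ch(E)\sqrt{\td}$.

A kernel $\cK\in D^b(X_1\times X_2)$ defines a Fourier--Mukai functor
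$\Phi_{\cK}$ and a map on cohomology
$$
\phi_{\cK}(x)=\pi_{2*}\bigl(\pi_1^*x\cdot v(\cK)\bigr),
\qquad \phi_{\cK}(v(E))=v(\Phi_{\cK}(E)).
$$
If $\Phi_{\cK}$ is an equivalence then $\phi_{\cK}$ is a Hodge isometry of
Mukai lattices \cite{Mukai}, \cite[Cor.~10.7]{HuyFM}.

\begin{prop}[Torelli theorem; {\cite[Ch.~7, 8]{HuyK3}}]
\label{prop:torelli}
Let $g:\rH^2(X_1,\bZ)\to\rH^2(X_2,\bZ)$ be a Hodge isometry and $W$ the group
generated by reflections in the $(-2)$-classes of $\Pic(X_2)$. There is
exactly one isomorphism $f:X_1\to X_2$ with $f_*\in\pm Wg$.
\end{prop}

\begin{prop}[Mukai]
\label{prop:mukai}
Let $H$ be ample on $X$ and let $v$ be an algebraic class of positive rank,
with $v^2=0$ and $\langle v,v'\rangle=-1$ for some algebraic $v'$. The moduli
space $M$ of Gieseker $H$-semistable sheaves with Mukai vector $v$ is nonempty.
If all these sheaves are stable, then $M$ is a projective K3 surface, there is
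a universal sheaf $\cE$ on $M\times X$, and
$\Phi_{\cE}:D^b(M)\to D^b(X)$ is an equivalence.
\end{prop}

See \cite{Mukai}, \cite[\S\S 4.6, 6.1]{HL}, and \cite[\S 10.3]{HuyFM}.
Nonemptiness for an arbitrary ample $H$ is also recorded in
\cite[Prop.~1.2]{OY}.

\subsection*{Involutions}
Let $i$ be an involution of $X$. If $h$ is ample then $h+i^*h$ is an invariant
ample class, and it is orthogonal to $\Pic(X)^{i=-1}$. Hence
\begin{equation}
\label{eq:noroots}
\Pic(X)^{i=-1}\text{ is negative definite and has no $(-2)$-classes,}
\end{equation}
by the Hodge index theorem, and because a $(-2)$-class is effective up to sign.

The functor $E\mapsto i^*E^{\vee}$, where the dual is derived, acts on Mukai
vectors by the Hodge isometry
$$
\sigma(r,\ell,s)=(r,-i^*\ell,s).
$$
This isometry reverses the orientation of positive four-spaces. Indeed, for
$H$ invariant and ample and $\omega\neq 0$ a holomorphic two-form, the classes
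$(1,0,-1)$, $H$, $\operatorname{Re}\omega$, $\operatorname{Im}\omega$ span
such a space. They are eigenvectors of $\sigma$ with eigenvalues
$1,-1,\epsilon,\epsilon$, where $\epsilon=\pm1$.

From now on, $(X_1,i_1)$ and $(X_2,i_2)$ are K3 surfaces with involution, and
$\sigma_1,\sigma_2$ are the corresponding isometries.

\begin{defi}
A {\em skew equivalence} \cite[Def.~7.1]{HT} is an equivalence
$\Phi_{\cK}:D^b(X_1)\to D^b(X_2)$ whose kernel satisfies
$$
(i_1\times i_2)^*\cK\simeq\cK^{\vee}[2].
$$
A {\em skew isometry} is a Hodge isometry
$\phi:\tH(X_1,\bZ)\to\tH(X_2,\bZ)$ with $\phi\sigma_1=\sigma_2\phi$.
\end{defi}

Put $\cK^{\dagger}=(i_1\times i_2)^*\cK^{\vee}$, so that the condition on the
kernel reads $\cK\simeq\cK^{\dagger}[2]$. For any $\cK$ we have
$v(\cK^{\dagger})=(\sigma_1\otimes\sigma_2)v(\cK)$. Since $\sigma_1$ is a ring
involution of $\rH^*(X_1,\bZ)$ preserving the integral, this gives
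\begin{equation}
\label{eq:dagger}
\phi_{\cK^{\dagger}}=\sigma_2\,\phi_{\cK}\,\sigma_1.
\end{equation}

\begin{coro}
\label{coro:point}
Let $\phi:\tH(X_1,\bZ)\to\tH(X_2,\bZ)$ be a Hodge isometry with
$\phi(p)=\pm p$. Suppose that $\phi$ is skew, or that $\phi i_1^*=i_2^*\phi$.
Then there is an isomorphism $f:X_1\to X_2$ with $fi_1=i_2f$ and
$f_*=\pm\phi$ on $T(X_1)$.
\end{coro}

\begin{proof}
In both cases, $\phi$ induces on $p^{\perp}/\bZ p=\rH^2$ a Hodge isometry $g$
with $gi_1^*=i_2^*g$. Proposition~\ref{prop:torelli} gives $f$ with $f_*=ug$,
$u\in\pm W$. Now $(i_2fi_1)_*=(i_2^*ui_2^*)g$, and $i_2^*$ normalizes $W$.
By uniqueness, $i_2fi_1=f$. Finally, $W$ acts trivially on $T(X_2)$.
\end{proof}

\section{Mukai vectors of minimal rank}
\label{sect:lattice}

In this section and the next, we write $(X,i,\sigma)$ for
$(X_2,i_2,\sigma_2)$. Let
$$
\rL=\{(r,\ell,s)\in\tH(X,\bZ) : \ell\in\Pic(X)^{i=-1}\}
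$$
be the lattice of algebraic classes fixed by $\sigma$.

\subsection*{Choice of polarization}
Fix an invariant ample class $H$ such that
\begin{equation}
\label{eq:H}
0\neq\xi\in\Pic(X)^{i=1},\quad \xi\cdot H=0
\quad\Longrightarrow\quad \xi^2<-8.
\end{equation}
To find one, take a closed ball of ample classes in $\Pic(X)^{i=1}\otimes\bR$.
If $\xi^2\ge-8$ and $\xi$ is orthogonal to some $h$ in the ball, then the
positive definite form $x\mapsto 2(x\cdot h)^2/h^2-x^2$ is at most $8$ on
$\xi$. By compactness, there are finitely many such $\xi\in\Pic(X)^{i=1}$. Let
$H$ be a multiple of a rational point of the ball lying off the corresponding
hyperplanes.

\subsection*{Choice of isometry}
Assume that skew isometries exist. If $\phi$ is one then so is $-\phi$. We may
therefore choose a skew isometry $\phi$ for which the rank $r$ of
$$
v:=\phi(p)
$$
is nonnegative and as small as possible. The class $v$ is primitive and
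isotropic, and lies in $\rL$.

\begin{prop}
\label{prop:minimal}
Suppose that $r>0$. Let $w=(r',\ell',s')$ be an algebraic class on $X$ with
$$
r'>0,\qquad \ell'\cdot H=0,\qquad w^2\ge-2.
$$
Then $\langle v,w\rangle\ge0$, with equality only if $w\in\bZ v$.
\end{prop}

\begin{proof}
If $u\in\rL$ has rank $t>0$, then $tv-ru\in\rL$ has rank zero. By
\eqref{eq:noroots}, its square is at most zero, with equality only if it lies
in $\bZ p$. Expanding the square gives
\begin{equation}
\label{eq:index}
2t\,\langle v,u\rangle\ge r\,u^2.
\end{equation}

Suppose first that $w\notin\rL$. Then $w-\sigma w=(0,\xi,0)$, where
$\xi=\ell'+i^*\ell'$ is nonzero, invariant, and orthogonal to $H$. By
\eqref{eq:H}, the class $u=w+\sigma w\in\rL$ has $u^2=4w^2-\xi^2>0$. Hence
$2\langle v,w\rangle=\langle v,u\rangle>0$.

Suppose next that $w\in\rL$ and $w^2\ge0$. Then $\langle v,w\rangle\ge0$ by
\eqref{eq:index}. If $\langle v,w\rangle=0$, then \eqref{eq:index} is an
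equality, so $r'v-rw=cp$ for some $c$. Pairing with $v$ gives $c=0$. As $v$ is
primitive, $w\in\bZ v$.

Finally, suppose that $w\in\rL$ and $w^2=-2$. The reflection
$\rho(x)=x+\langle x,w\rangle w$ is a Hodge isometry commuting with $\sigma$,
so $\rho\phi$ is a skew isometry. The rank of $\rho\phi(p)$ is
$r+r'\langle v,w\rangle$, which is nonnegative by \eqref{eq:index}.
Minimality of $r$ gives $\langle v,w\rangle\ge0$. If equality held,
$\phi^{-1}(w)$ would be an algebraic class of rank zero and square $-2$, fixed
by $\sigma_1$. Its middle component would contradict \eqref{eq:noroots} for
$(X_1,i_1)$.
\end{proof}

\section{Stable bundles for an invariant polarization}
\label{sect:bundles}

We keep $H$, $\phi$, and $v$ as in Section~\ref{sect:lattice}.

\begin{prop}
\label{prop:bundles}
If $r>0$, then every torsion-free $\mu_H$-semistable sheaf $E$ with $v(E)=v$
is $\mu_H$-stable and locally free.
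\end{prop}

\begin{proof}
Since $v\in\rL$, the slope of $E$ is zero. Choose a Jordan--H\"older
filtration by saturated subsheaves, so that the factors $F_1,\ldots,F_m$ are
torsion-free and $\mu_H$-stable of slope zero. Their reflexive hulls $G_k$ are
$\mu_H$-stable vector bundles, hence simple. By Riemann--Roch and Serre
duality,
$$
v(G_k)^2=\dim\operatorname{Ext}^1(G_k,G_k)-2\ge-2.
$$
Thus Proposition~\ref{prop:minimal} applies to each $v(G_k)$.

Let $n$ be the sum of the lengths of the sheaves $G_k/F_k$. Then
$v=\sum_k v(G_k)-np$, and pairing with $v$ gives
$$
0=\sum_{k=1}^m\langle v,v(G_k)\rangle+nr.
$$
All terms are nonnegative, so all vanish. Hence $n=0$ and each $v(G_k)$ is a
positive integer multiple of $v$. It follows that $m=1$ and $E=G_1$.
\end{proof}

\begin{exam}
Minimality cannot be dropped. Ideal sheaves of points have Mukai vector
$e\in\rL$ and are not locally free. Here $w=v(\cO_X)=(1,0,1)$ satisfies
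$\langle e,w\rangle=-1$, and reflection in $w$ takes $e$ to the rank-zero
class $-p$.
\end{exam}

\section{The criterion for skew equivalence}
\label{sect:skew}

The equivalence of (1) and (2) below is \cite[Thm.~7.5]{HT}.

\begin{theo}
\label{theo:main}
For K3 surfaces with involution $(X_1,i_1)$ and $(X_2,i_2)$, the following
conditions are equivalent:
\begin{enumerate}
\item there is a skew equivalence $D^b(X_1)\to D^b(X_2)$;
\item there is an orientation-preserving skew isometry
$\tH(X_1,\bZ)\to\tH(X_2,\bZ)$;
\item there is a skew isometry $\tH(X_1,\bZ)\to\tH(X_2,\bZ)$.
\end{enumerate}
\end{theo}

\begin{proof}
Formula \eqref{eq:dagger} shows that (1) implies (3). If $\phi$ is a skew
isometry then so is $\sigma_2\phi$, and one of the two preserves orientations.
Thus (2) and (3) are equivalent.

Assume (3), and choose $H$, $\phi$, and $v=\phi(p)$ of rank $r$ as in
Section~\ref{sect:lattice}. If $r=0$ then $v=\pm p$ by \eqref{eq:noroots},
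since $v\in\rL$ is isotropic and primitive. Corollary~\ref{coro:point}
identifies $(X_1,i_1)$ with $(X_2,i_2)$. The kernel $\cO_{\Delta}$ then gives
a skew equivalence: the diagonal is invariant, and
$\cO_{\Delta}^{\vee}\simeq\cO_{\Delta}[-2]$ because its normal bundle has
trivial determinant.

Let $r>0$. We have $\langle v,\phi(e)\rangle=-1$. Gieseker semistability
implies $\mu_H$-semistability, and $\mu_H$-stability implies Gieseker
stability. By Propositions~\ref{prop:mukai} and~\ref{prop:bundles}, the
$\mu_H$-stable vector bundles on $X_2$ with Mukai vector $v$ therefore have a
fine moduli space $M$, which is a K3 surface. A universal sheaf $\cE$ on
$M\times X_2$ induces an equivalence with $\phi_{\cE}(p)=v$. It is locally
free, being flat over $M$ with locally free fibers.

The class $\phi_{\cE}^{-1}\phi(e)$ is algebraic and isotropic, and its pairing
with $p$ is $-1$. So it equals $\exp(N)$ for some $N\in\Pic(M)$. Replacing
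$\cE$ by $\cE\otimes\pi_M^*N$, we arrange that
\begin{equation}
\label{eq:normal}
\phi_{\cE}(e)=\phi(e).
\end{equation}

Since $H$ is invariant and $\sigma_2v=v$, the bundle
$(\id\times i_2)^*\cE^{\vee}$ is again a family of $\mu_H$-stable bundles with
Mukai vector $v$. Its classifying morphism
$$
j:M\to M,\qquad [E]\mapsto[i_2^*E^{\vee}],
$$
is an involution. The family $\cE^{\dagger}=(j\times i_2)^*\cE^{\vee}$ is
classified by $j^2=\id$, so $\cE^{\dagger}\simeq\cE\otimes\pi_M^*A$ for some
$A\in\Pic(M)$. As $\sigma_2$ fixes $\phi(e)$, formulas \eqref{eq:dagger} and
\eqref{eq:normal} give
$$
\phi_{\cE}(\exp(A))=\phi_{\cE^{\dagger}}(e)=\sigma_2\phi_{\cE}(e)
=\phi_{\cE}(e).
$$
Thus $c_1(A)=0$, so $A$ is trivial and $\cE^{\dagger}\simeq\cE$. The kernel
$\cK=\cE[1]$ satisfies $\cK^{\dagger}[2]=\cE^{\dagger}[1]\simeq\cK$, and
defines a skew equivalence from $(M,j)$ to $(X_2,i_2)$.

By \eqref{eq:dagger}, $\phi_{\cE}$ is a skew isometry. Hence
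$\phi_{\cE}^{-1}\phi$ is a skew isometry from $(X_1,i_1)$ to $(M,j)$ taking
$p$ to $p$. Corollary~\ref{coro:point} gives $(X_1,i_1)\simeq(M,j)$, which
proves~(1).
\end{proof}

\begin{rema}
The kernel obtained is either the structure sheaf of the graph of an
equivariant isomorphism, or a shifted universal family of bundles that are
$\mu$-stable for an {\em invariant} polarization. As in
\cite[Rem.~7.6]{HT}, the theorem concerns the existence of a skew equivalence,
not the lifting of a prescribed isometry.
\end{rema}

\section{Postscript on the covariant action}
\label{sect:post}

An equivariant derived equivalence induces a Hodge isometry intertwining
$i_1^*$ and $i_2^*$. The following statement therefore contains
\cite[Cor.~4.2]{HT}. The deduction given there is brief, but rests on
Nikulin's theorems that an indefinite even $2$-elementary lattice is unique in
its genus and that all isometries of its discriminant form lift
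\cite{Nikulin}. We need only that an indefinite unimodular lattice represents
zero \cite[Ch.~V, Thm.~3]{Serre}. The reduction by transvections is in the
style of Eichler \cite[\S 10]{Eichler}.

\begin{prop}
\label{prop:covariant}
Suppose that $i_1$ and $i_2$ are anti-symplectic, and that
$\phi:\tH(X_1,\bZ)\to\tH(X_2,\bZ)$ is a Hodge isometry with
$\phi i_1^*=i_2^*\phi$. Then there is an equivariant isomorphism
$f:X_1\to X_2$ with $f_*=\phi$ on $T(X_1)$.
\end{prop}

\begin{proof}
The invariant lattice $S=\rH^2(X_2,\bZ)^{i_2=1}$ lies in $\Pic(X_2)$ and
contains an ample class. Since $\rH^2(X_2,\bZ)$ is unimodular, each element of
the dual lattice $S^*$ has the form $(x+i_2^*x)/2$ with $x$ integral. Thus
$2S^*\subset S$.

Let $\Gamma$ be the group generated by $-1$, the exchange
$\tau(r,\ell,s)=(s,\ell,r)$, and the maps
$$
t_B(r,\ell,s)=(r,\ \ell+rB,\ s+\ell\cdot B+rB^2/2),\qquad B\in S.
$$
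Its elements are Hodge isometries that commute with $i_2^*$ and act by $\pm1$
on $T(X_2)$. It suffices to show that $p\in\Gamma\phi(p)$. Indeed,
Corollary~\ref{coro:point} then applies, and the sign on $T(X_1)$ is corrected
by composing with $i_2$.

The orbit contains a class of odd rank. To see this, write
$\phi(p)=(r,\ell,s)$ and $\phi(e)=(r',\ell',s')$, with $\ell,\ell'\in S$ and
$\ell\cdot\ell'-rs'-r's=-1$. If $r$ and $s$ are both even, then $t_{\ell'}$
makes $s$ odd. Now apply $\tau$ if necessary.

Let $v=(r,\ell,s)$ now denote a class of smallest positive odd rank in the
orbit. We claim that $\ell\in rS$. Granting this, $t_{-\ell/r}(v)$ is
primitive and isotropic, of positive rank and with middle component zero. It
therefore equals $e$, and $\tau(e)=p$.

If $S$ has rank one, then $S=\bZ h$ with $h^2=2$, and $\ell=mh$ with $m^2=rs$.
Suppose that $r\nmid m$. After applying some $t_B$, we have $m$ odd and
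$|m|<r$. Then $s$ is odd and $0<s<r$, so $\tau(v)$ contradicts minimality.

Let $S$ have rank at least two. The quotient $X_2/i_2$ is smooth, as $i_2$ is
locally a reflection at each fixed point. Its intersection lattice, modulo
torsion, is unimodular and pulls back to a finite-index sublattice of $S$,
with the form doubled. It is thus indefinite, and so $S$ contains nonzero
isotropic vectors.

Let $\eta\in S$ be primitive and isotropic. If $\eta\cdot S=d\bZ$ then
$2\eta/d\in S$, so $d\mid2$ and there is $y\in S$ with $y\cdot\eta=2$.
Suppose that $a=\ell\cdot\eta$ is not divisible by $r$. The map $t_y$ changes
$a$ by $2r$, so we may assume that $0<|a|<r$. The class
$\tau t_{k\eta}\tau(v)$ has rank $r+ka$. One of $k=\pm2$ gives the odd rank
$r-2|a|$, of absolute value less than $r$, a contradiction.

Thus $r\mid\ell\cdot\eta$ for every isotropic $\eta\in S$. Fix a primitive
one. Whenever $y\cdot\eta=2$, the vector $4y-(y^2)\eta$ is isotropic, so
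$r\mid\ell\cdot y$ because $r$ is odd. Such vectors $y$ generate a subgroup
containing $2S$, whence $\ell/r\in S^*$. Then $2\ell/r\in S$, and so
$\ell/r\in S$.
\end{proof}

\end{document}
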